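\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gr}[1]{\llbracket #1\rrbracket}
\newcommand{\hm}{\widehat\mu}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hz}{\widehat z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\begin{center}
{\large\bf Group SLOPE for correlated groups: finite-sample FDR control and its price}

\vspace{0.2in}
Key words: Group Selection, SLOPE, False Discovery Rate, Correlated Designs, Convex Penalties, Minimax Estimation
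\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Group SLOPE selects groups of predictors by solving one convex problem. It controls the group false discovery rate (gFDR) in finite samples when the groups are orthogonal. We remove this assumption. We attach to the design a norm, equal to the group SLOPE penalty in the orthogonal case, whose penalized estimator controls gFDR for all signals. This holds for every fixed design with linearly independent groups and, with the square-root loss, for Gaussian designs with any known nonsingular covariance in any dimension. No irrepresentability, sparsity or signal strength condition is needed. For every such fixed design and every sparsity level, the risk is within a logarithmic factor of the best that any convex penalty with the same guarantee can achieve, if group sizes are bounded. The risk is of minimax order when the partial correlations are summable, and it has the exact minimax constant when their sums tend to zero. This cannot hold in general: on a banded design with condition number at most $9$, every such penalty has exponentially large risk. For Gaussian designs we get around this obstacle. A randomized version, computable in polynomial time, keeps the finite-sample guarantee and adaptively attains the minimax rate whenever the smallest eigenvalue of the covariance is bounded below, even for $p\gg n$.
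\end{abstract}

\section{Introduction}

Let a response $y\in\R^n$ follow the linear model
\begin{equation}\label{model}
y=X\beta+z=\sum_{i=1}^mX_{I_i}\beta_{I_i}+z,\qquad z\sim\mathcal N(0,\sigma^2\mathbf I_n),
\end{equation}
where the $p$ columns of $X$ are divided into groups $I_1,\dots,I_m$. We want to estimate $\beta$ and to find the groups that affect $y$. SLOPE \cite{SLOPE} addresses both tasks for single variables by penalizing least squares with the norm $J_\lambda(b)=\sum_r\lambda_r|b|_{(r)}$, where $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $|b|_{(1)}\ge|b|_{(2)}\ge\dots$. Brzyski, Su and Bogdan \cite{gSLOPE} introduced group SLOPE (gSLOPE), which applies $J_\lambda$ to the group effects $\|X_{I_i}b_{I_i}\|$; see also the journal version \cite{gSLOPE2}. For mutually orthogonal groups they proved two theorems. The group false discovery rate is at most $qm_0/m$, where $q$ is the target level and $m_0$ is the number of irrelevant groups. Also, the estimator is asymptotically minimax without knowing the sparsity. They gave a heuristic for independent Gaussian groups and asked about general designs.

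Estimation beyond the orthogonal case is now well understood \cite{SuCandes,BLT,Derumigny}. Much less is known about selection. For independent Gaussian entries, Kos and Bogdan \cite{Kos} proved that the FDR of SLOPE with inflated weights tends to zero if the $k$ signals are strong and $k^2\log p=o(n)$. Hejn\'y, Wallin and Bogdan \cite{HWB} obtained FDR control in the limit $n\to\infty$ with $p$ fixed, under an orthogonality condition on the irrelevant variables. The difficulty with correlated designs is that shrinking a relevant coefficient leaves signal in the residual, where an irrelevant variable can pick it up. For this reason selection by a convex penalty is studied under irrepresentability conditions \cite{ZhaoYu,HWBK}. Finite-sample FDR control under correlation is available from testing procedures, such as knockoffs \cite{BC,CFJL} and conditional calibration \cite{FL}. To our knowledge it has not been available for the support of a convex penalized estimator under general designs.

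In this article we show that irrepresentability is a restriction of particular penalties and not of convexity. Start from a fitted vector, repeatedly drop a group and refit on all the others, and measure the longest path that can be traced in this way. This length is a norm, and it equals the group LASSO norm when the groups are orthogonal. Its sorted version controls gFDR for arbitrary correlations (Theorem~\ref{fdr}). The path length is also unavoidable, because every convex penalty with the same guarantee has a bias at least proportional to it (Theorem~\ref{lower}). Together with the risk bound of Theorem~\ref{risk}, this determines the cost of gFDR control by convex penalization for each fixed design, up to a logarithmic factor when group sizes are bounded. The link between FDR control and minimax estimation thus extends to a large class of correlated designs, but not to all well-conditioned ones. Finally, for Gaussian designs, a randomized form of gSLOPE has both properties for every well-conditioned covariance (Theorem~\ref{split}).

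\section{Group SLOPE for correlated groups}

\subsection{Formulation of the optimization problem}

We consider two settings.
\begin{itemize}
\item[(F)] The matrix $X$ is fixed, $\sigma$ is known, and the column spaces of $X_{I_1},\dots,X_{I_m}$ are linearly independent. Dependencies inside a group are allowed. Put $A=X$.
\item[(G)] The rows of $X$ are independent $\mathcal N(0,\Sigma/n)$ vectors, independent of $z$, and $\Sigma$ is a known positive definite matrix. Here $n$ and $p$ are arbitrary and $\sigma$ is unknown. Put $A=\Sigma^{1/2}$, so that $X=GA$, where $G$ has independent $\mathcal N(0,1/n)$ entries.
\end{itemize}
Let $V_i\ne\{0\}$ be the column space of $A_{I_i}$, let $l_i=\dim V_i$ and $l=\max_il_i$, and put $V=V_1\oplus\dots\oplus V_m$. Each $v=Ab\in V$ has unique components $v_i=A_{I_i}b_{I_i}\in V_i$, and we write $\supp v=\{i:v_i\neq0\}$. We call $v$ \emph{$k$-sparse} if $|\supp v|\le k$. The target is $\mu=A\beta$, and the relevant groups are those in $\supp\mu$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

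For $S\subset[m]=\{1,\dots,m\}$ let $P_S$ be the orthogonal projection of $V$ onto $V_S=\sum_{i\in S}V_i$. Put
\[
D_i=P_{[m]\setminus\{i\}},\qquad Q_i=\mathbf I-D_i .
\]
Thus $D_i$ drops group $i$ and refits. The projection $Q_i$ has rank $l_i$, and $Q_iv\ne0$ if and only if $i\in\supp v$.

\begin{definition}
A path from $v\in V$ is a finite sequence $v^0=v$, $v^t=D_{i_t}v^{t-1}$, with arbitrary and possibly repeated indices $i_t$. Its length is $\sum_t\|v^t-v^{t-1}\|$. The \emph{elimination norm} $H(v)$ is the supremum of the lengths of all paths from $v$.
\end{definition}

The supremum is finite by a theorem of G\"unt\"urk and Thao \cite{GT} on products of projections (Lemma~\ref{finite}). It is a supremum of seminorms and dominates $\max_i\|Q_iv\|$, so it is a norm. Given $\lambda_1\ge\dots\ge\lambda_m>\lambda_{m+1}=0$, put $\delta_r=\lambda_r-\lambda_{r+1}$ and define the \emph{sorted elimination norm}
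\begin{equation}\label{J}
J(v)=\sum_{r=1}^m\delta_rN_r(v),\qquad N_r(v)=\sup_{|S|\le r,\ \Pi}H(P_S\Pi v),
\end{equation}
where $\Pi$ ranges over finite, possibly empty, products of the $D_i$. If the groups are orthogonal, then $D_i$ just sets $v_i$ to zero. In that case $H(v)=\sum_i\|v_i\|$, $N_r(v)$ is the sum of the $r$ largest $\|v_i\|$, and $J$ is the gSLOPE penalty with unit group weights.

The estimators are
\begin{align}
\hm&=\argmin_{v\in V}\Big\{\tfrac12\|y-v\|^2+\sigma J(v)\Big\}&&\text{in setting (F)},\label{estF}\\
\hm&\in\argmin_{v\in V}\Big\{\sqrt n\,\|y-Gv\|+(1+\varepsilon)J(v)\Big\}&&\text{in setting (G)}.\label{estG}
\end{align}
In \eqref{estG} we use the square-root loss of \cite{BCW}, a parameter $\varepsilon\in[0,1]$, and any measurable minimizer. In setting (F) we may and do replace $y$ and $z$ by their projections onto $V$.

\subsection{Group FDR and the regularizing sequence}

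The selected groups are those in $\supp\hm$. With $R=|\supp\hm|$, the error rate introduced in \cite{gSLOPE} is
\[
gFDR=\E\left[\frac{|\supp\hm\setminus\supp\mu|}{\max\{R,1\}}\right].
\]
Throughout, $q\in(0,1/2)$ and
\begin{equation}\label{lambda}
\lambda_r=F_{\chi_l}^{-1}(1-\alpha_r),\qquad \alpha_r=\frac{qr}{2m\log^2(em/r)},\qquad r\in[m].
\end{equation}
The sequence of \cite{gSLOPE} has $qr/m$ in place of $\alpha_r$. The extra factor is a correction for dependence of the kind introduced in \cite{BY,BR}. For fixed $l$ and $q$ it does not change the leading term $\sqrt{2\log(m/r)}$ of $\lambda_r$.

\begin{lemma}\label{shape}
Let $\varphi(t)=\max\{1/r:r\in[m],\ t\ge\lambda_r\}$, with $\varphi(t)=0$ for $t<\lambda_m$. Let $T_1,\dots,T_{m'}$, $m'\le m$, be arbitrarily dependent variables, each stochastically dominated by $\chi_l$. Then $\E\varphi(T_i)\le q/m$. With probability at least $1-q$, the decreasing order statistics satisfy $T_{(r)}<\lambda_r$ for all $r\le m'$.
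\end{lemma}
\begin{proof}
The function $\varphi$ is nondecreasing. With $\alpha_0=0$,
\[
\E\varphi(T_i)\le\sum_{r=1}^m\frac{\alpha_r-\alpha_{r-1}}r=\frac{\alpha_m}m+\sum_{r<m}\frac{\alpha_r}{r(r+1)}
\le\frac q{2m}\Big(1+\int_1^m\frac{dx}{x\log^2(em/x)}\Big)\le\frac qm .
\]
If $T_{(r)}\ge\lambda_r$ for some $r$, then $\sum_i\varphi(T_i)\ge1$. Markov's inequality gives the second claim.
\end{proof}

\subsection{Control of gFDR under arbitrary correlations}

Only one property of the penalty matters for selection.

\begin{definition}
A norm $J$ on $V$ is \emph{$\lambda$-eliminating} if
\begin{equation}\label{elim}
J(D_iv)\le J(v)-\lambda_{|\supp v|}\|Q_iv\|\qquad\text{for all }v\ne0\text{ and all }i .
\end{equation}
\end{definition}

\begin{theorem}[gFDR control]\label{fdr}
For every design in setting (F) or (G), the sorted elimination norm is $\lambda$-eliminating. For any $\lambda$-eliminating norm and every $\beta$, the estimators \eqref{estF} and \eqref{estG} satisfy
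\[
gFDR\le q\cdot\frac{m_0}m .
\]
In setting (G) the model \eqref{model} is not needed: $y$ may have any law, if we call group $i$ irrelevant when $y$ and $X_{I_i}$ are independent given the other groups.
\end{theorem}

\begin{proof}
Any path from $D_iv$ extends to a path from $v$. Hence
\begin{equation}\label{A1}
H(D_iv)+\|Q_iv\|\le H(v).
\end{equation}
The projections $P_S$ do not increase $H$ (Lemma~\ref{star} with $w=0$), so the definition of $N_r$ gives
\begin{equation}\label{A2}
N_r(D_iv)\le N_r(v),\qquad H(P_Sv)\le N_r(v)\le H(v)\quad\text{for }|S|\le r .
\end{equation}
Let $s=|\supp v|$. For $r\ge s$ we have $N_r(v)=H(v)$, and therefore $N_r(D_iv)\le H(D_iv)\le N_r(v)-\|Q_iv\|$. For $r<s$ we use the first inequality in \eqref{A2}. Since $\sum_{r\ge s}\delta_r=\lambda_s$, this proves \eqref{elim}.

For each irrelevant $i$ we now find a variable $T_i$, stochastically dominated by $\chi_l$, such that
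\begin{equation}\label{self}
i\in\supp\hm\quad\Longrightarrow\quad T_i\ge\lambda_R .
\end{equation}
The false discovery proportion is then at most $\sum_{i\notin\supp\mu}\varphi(T_i)$, and Lemma~\ref{shape} finishes the proof. Put $w=Q_i\hm$, which is nonzero when $i$ is selected.

\emph{Setting (F).} Take $T_i=\|Q_iy\|/\sigma\sim\chi_{l_i}$. Comparing the objective at $D_i\hm=\hm-w$ and at $\hm$ gives
\[
0\le\ip{Q_iy}{w}-\tfrac12\|w\|^2-\sigma\lambda_R\|w\|\le\sigma(T_i-\lambda_R)\|w\|.
\]

\emph{Setting (G).} The norm $(1+\varepsilon)J$ is also $\lambda$-eliminating, so we may take $\varepsilon=0$. Let $F$ be the objective and $F_i$ its minimum over $V_{[m]\setminus\{i\}}$. By convex duality there is $u\in\R^n$ with
\[
\|u\|\le1,\qquad\sqrt n\,\ip uy=F_i,\qquad\sqrt n\,\ip u{Gv}\le J(v)\quad\text{for all }v\in V_{[m]\setminus\{i\}} .
\]
Take the shortest such $u$, which is a function of $(y,GD_i)$, and put $T_i=\sqrt n\,\|Q_iG\T u\|$. The matrix $GD_i$ carries the same information as the groups other than $i$. The Gaussian matrix $GQ_i$ is independent of $GD_i$ and, because $i$ is irrelevant, of the pair $(y,GD_i)$. Given this pair, $T_i$ is thus distributed as $\|u\|\chi_{l_i}$. Finally,
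\begin{align*}
F_i\ge F(\hm)&\ge\sqrt n\,\ip u{y-GD_i\hm-Gw}+J(\hm)\\
&\ge F_i-J(D_i\hm)-T_i\|w\|+J(\hm)\ge F_i+(\lambda_R-T_i)\|w\|,
\end{align*}
which gives \eqref{self}.
\end{proof}

Statistics built from a fit that leaves one covariate out are known from conditional randomization tests \cite{dCRT,CMW}. Here $T_i$ is never computed. Inequality \eqref{elim} makes a single fit respect all these tests at once.

When the dependence between groups is moderate, the original penalty suffices.

\begin{corollary}\label{plain}
Suppose that $\sum_{j\ne i}\|(D_ix)_j\|\le\gamma\|x\|$ for all $i$ and all $x\in V_i$, where $\gamma<1$. Then the ordinary gSLOPE norm $J'(v)=J_{\lambda'}(\|v_1\|,\dots,\|v_m\|)$ with $\lambda_r'=\lambda_r+\gamma\lambda_1/(1-\gamma)$ is $\lambda$-eliminating. Hence it gives $gFDR\le qm_0/m$ in both settings.
\end{corollary}
\begin{proof}
Let $s=|\supp v|$. Since $D_iv=(v-v_i)+D_iv_i$, we have $J'(D_iv)\le J'(v)-\lambda_s'\|v_i\|+\gamma\lambda_1'\|v_i\|$. It remains to note that $\lambda_s'-\gamma\lambda_1'=\lambda_s$ and $\|Q_iv\|\le\|v_i\|$.
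\end{proof}

For single standardized variables, $\gamma$ bounds the $\ell_1$ norm of the coefficients in the regression of each variable on the others. For the correlations $\theta^{|i-j|}$, $|\theta|<1$, one can take $\gamma=2|\theta|/(1+\theta^2)$. In setting (G) this procedure needs only $\gamma$ and the within-group blocks of $\Sigma$.

\subsection{The accuracy of estimation}

The design affects the risk through the numbers
\[
L_k=\max\{H(v):\ v\text{ is $k$-sparse},\ \|v\|\le1\}.
\]
We always have $L_k\ge\sqrt k$ (Lemma~\ref{chain}), with equality for orthogonal groups.

To bound $L_k$ from above, let $\Gamma_{ij}=\|Q_iQ_j\|$ for $i\ne j$ and $\Gamma_{ii}=0$. This is the largest partial canonical correlation between groups $i$ and $j$. Following the terminology of \cite{MJW}, call the design \emph{walk-summable} if $\Gamma$ has spectral radius less than one. In that case put
\[
(a_1,\dots,a_m)\T=(\mathbf I-\Gamma)^{-1}\mathbf 1,\qquad a=\max_ia_i .
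\]
If the row sums of $\Gamma$ are at most $\gamma<1$, then $a\le1/(1-\gamma)$. For single variables with correlations $\theta^{|i-j|}$, $0\le\theta<1$, inverting the tridiagonal precision matrix gives $a\le(1+\theta^2)/(1-\theta)^2$.

Below, $C$ and $c$ denote positive absolute constants, and $C_q$ depends only on $q$. Let
\begin{align}
d_k&=C\,L_k\sqrt{l+\log(m/q)}&&\text{for an arbitrary design, or}\label{dk1}\\
d_k&=\sqrt{(2a^2-a)k}\,\Big(\sqrt{2\log(m/k)}+C_q\sqrt l\Big)&&\text{for a walk-summable design.}\label{dk2}
\end{align}

\begin{theorem}\label{risk}
Let $J$ be the sorted elimination norm, and let $\mu$ be $k$-sparse, $1\le k\le m$.
\begin{itemize}
\item[(i)] In setting (F), $\E\|\hm-\mu\|^2\le\sigma^2d_k^2$.
\item[(ii)] In setting (G), let $\varepsilon>0$ and $x>0$, and suppose that $\eta=(d_k+x)/(\varepsilon\sqrt n)<1/8$. Then, with probability at least $1-2e^{-x^2/2}$,
\[
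\|\hm-\mu\|\le\frac{1+\varepsilon}{1-8\eta}\,(d_k+x)\,\frac{\|z\|}{\sqrt n}.
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{appB}. Neither estimator uses $k$. The next statement extends the minimax theorem of \cite{gSLOPE}, which concerns the case $a=1$.

\begin{corollary}\label{sharp}
In setting (F), fix $l$ and $q$, let $k/m\to0$, and take as the loss either $\|\hm-\mu\|^2$ or $\sum_i(\|\hm_i\|-\|\mu_i\|)^2$. If $a$ stays bounded, the estimator \eqref{estF} attains the minimax rate over $k$-sparse $\mu$. If $a\to1$, its maximal risk and the minimax risk are both $(1+o(1))2\sigma^2k\log(m/k)$.
\end{corollary}

\subsection{The price of gFDR control under a fixed design}

One may ask whether a different penalty could avoid the factor $L_k$. Call $\hb$ a \emph{convex estimator} if it is measurable and, for every $y$,
\[
\hb(y)\in\argmin_b\big\{\tfrac12\|y-Xb\|^2+h(b)\big\}
\]
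for some proper convex $h:\R^p\to(-\infty,\infty]$. The penalty $h$ need not be a norm, and it may depend on $X$, $\sigma$, $q$ and $k$. Let $B_k$ be the supremum of the bias $\|\E X\hb-X\beta\|$ over all $\beta$ with at most $k$ relevant groups. The maximal prediction risk over this class is at least $B_k^2$.

\begin{theorem}\label{lower}
In setting (F), suppose that a convex estimator satisfies $gFDR\le qm_0/m$ for all $\beta$. Then, with $z_q=\Phi^{-1}(1-q)$,
\[
B_k\ge\sigma z_qL_k\qquad\text{for every }k\in[m].
\]
Consequently, for every design and simultaneously for all $k$, the maximal prediction risk of \eqref{estF} is at most $Cz_q^{-2}(l+\log(m/q))$ times that of any convex estimator with this guarantee.
\end{theorem}

The proof, in Appendix~\ref{appC}, shows that the penalty must grow at infinity at least as fast as $\sigma z_qH$. It combines this with the large signal bias principle of Bellec \cite{Bellec}. The lower bound can be very large.

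\begin{corollary}\label{banded}
Let $n=p=m$, $X_1=e_1$ and $X_j=e_j-0.8\,e_{j-1}$ for $j\ge2$. The singular values of $X$ lie in $[0.2,1.8]$. Every convex estimator with $FDR\le qm_0/m$ for all $\beta$ has $B_1\ge\sigma z_q\,1.17^{\lfloor(m-1)/3\rfloor}$.
\end{corollary}

On this design ordinary least squares has prediction risk $\sigma^2m$. So no convex penalty has both properties proved in \cite{gSLOPE}, even approximately.

Theorem~\ref{lower} uses the factor $m_0/m$ in the guarantee. An obstruction remains without this factor, and even when control is required only for sparse signals.

\begin{theorem}\label{lower2}
Let $X$ be any fixed $n\times p$ matrix with unit columns, each forming its own group, and let $s\in[p]$. If a convex estimator has $FDR\le q$ for all $\beta$ with at most $s$ nonzero entries, then
\[
\frac{B_1}\sigma\ge\frac{s}{40\,p\sqrt{2\log(40p)}}\,\max_j\sum_{i=1}^p|X_i\T X_j|-5 .
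\]
\end{theorem}

For $s=p$, adaptation to one-sparse signals thus requires the correlations to be summable, up to a logarithmic factor. For a typical matrix with independent Gaussian entries and normalized columns, the sum is at least of order $p/\sqrt n$. The bound then exceeds the order $\sqrt{\log p}$ once $s\gg\sqrt n\log p$. This is why we average over the design in setting (G).

\subsection{Gaussian designs with any well-conditioned covariance}

In setting (G), randomization removes the dependence on $L_k$. Change the basis inside each group so that $\Sigma_{I_iI_i}=\mathbf I$. Let $\kappa\in(0,1]$ satisfy $\Sigma\succeq\kappa\mathbf I$, and put $\tau=\kappa/2$. Independently of the data, draw a matrix $\Xi$ with independent rows from $\mathcal N\big(0,(\tau\mathbf I-\tau^2\Sigma^{-1})/n\big)$, and set
\[
Z=\tau X\Sigma^{-1}+\Xi,\qquad W=X-Z .
\]
Computing covariances shows that $Z$ and $W$ are independent, with rows from $\mathcal N(0,\tau\mathbf I/n)$ and $\mathcal N(0,(\Sigma-\tau\mathbf I)/n)$, respectively. The decomposition is borrowed from the knockoff literature \cite{CFJL,LF}: the matrix $W-Z$ is a Gaussian knockoff copy of $X$. Write $\gr b=(\|b_{I_1}\|,\dots,\|b_{I_m}\|)$. \emph{Split gSLOPE} solves
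\begin{equation}\label{estS}
(\widehat b,\widehat b')\in\argmin_{b,b'\in\R^p}\Big\{\sqrt n\,\|y-Zb-Wb'\|+(1+\varepsilon)\big(\sqrt\tau J_\lambda(\gr b)+J_\lambda(\gr{b'})\big)\Big\}.
\end{equation}
It estimates $\beta$ by $\widehat b$ and selects the groups with $\widehat b_{I_i}\ne0$.

\begin{theorem}\label{split}
For all $n$, $p$, $\Sigma$, $\beta$ and $\sigma$, split gSLOPE satisfies $gFDR\le qm_0/m$. Suppose in addition that $\beta$ has at most $k\ge1$ relevant groups, that $\varepsilon>0$, and that
\[
s_k:=k\Big(l+\log\frac{em}{qk}\Big)\le c\,\varepsilon^2\kappa\,n .
\]
Then, with probability at least $1-2(em/k)^{-k}$,
\[
\|\widehat b-\beta\|^2\le\frac C{\kappa^2}\,s_k\,\frac{\|z\|^2}n .
\]
\end{theorem}

The proof is in Appendix~\ref{appB}. For fixed $q$ and $\kappa$ the bound has order $\sigma^2k(l+\log(em/k))$, the minimax rate for groups of size $l$ under well-conditioned designs \cite{Lounici}. It is attained without knowing $k$ or $\sigma$, and with no condition on the largest eigenvalue of $\Sigma$. The bound also gives power, since at most $\|\widehat b-\beta\|^2/t^2$ groups with $\|\beta_{I_i}\|\ge t$ are missed.

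\section{Numerical algorithm}

Split gSLOPE and the estimators of Corollary~\ref{plain} use only ordinary gSLOPE penalties. They are second-order cone programs of polynomial size, and the proximal operator of \cite{gSLOPE} applies to their penalties.

We do not know how to evaluate $H$ efficiently for a general design. For walk-summable designs it can be replaced by an explicit norm. Define
\[
\bar H(v)=\sum_ia_i\|Q_iv\|,\qquad\bar L_r=\sqrt{(2a^2-a)r},\qquad\bar N_r(v)=\min_{x\in V}\big\{\bar H(x)+\bar L_r\|v-x\|\big\}.
\]

\begin{proposition}
For a walk-summable design, Theorem~\ref{fdr}, Theorem~\ref{risk} with \eqref{dk2}, and Corollary~\ref{sharp} hold for the penalty $\bar J=\sum_r\delta_r\bar N_r$. With this penalty, \eqref{estF} and \eqref{estG} are second-order cone programs with $O(mp)$ variables.
\end{proposition}
\begin{proof}
The proofs of these results use only \eqref{A1}, \eqref{A2} and the bound $N_r\le\bar L_r\|\cdot\|$. By Lemma~\ref{walk}, $\bar H$ satisfies \eqref{A1}. Replacing $x$ by $D_ix$ shows that $\bar N_r(D_iv)\le\bar N_r(v)$. Taking $x=v$ or $x=0$ gives $\bar N_r(v)\le\min\{\bar H(v),\bar L_r\|v\|\}$. For $|S|\le r$ and any $x$, Lemmas~\ref{star} and~\ref{walk} give
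\[
\bar H(P_Sv)\le\bar H(P_Sx)+\bar H(P_S(v-x))\le\bar H(x)+\bar L_r\|v-x\|.
\]
To obtain the cone program, introduce one vector $x$ for each $r$.
\end{proof}

\appendix
\section{Properties of the elimination norm}

The first lemma is a special case of the main result of \cite{GT}. We include a short proof.

\begin{lemma}\label{finite}
For any finite family of orthogonal projections on a Euclidean space there is $K<\infty$ with the following property. Every path from $v$ to $v'$ obtained by applying these projections has length at most $K(\|v\|^2-\|v'\|^2)^{1/2}$.
\end{lemma}
\begin{proof}
We use induction on the size of the family. The empty family is trivial. Subtracting the component of $v$ in the intersection of the ranges changes neither side, so assume that this intersection is $\{0\}$. Then, for some $K_1$, every $\|x\|$ is at most $K_1$ times the largest distance from $x$ to one of the ranges.

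Cut the path into consecutive minimal segments that use all the projections, followed by one segment that does not. Consider a segment from $x$ to $x'$, and put $t=(\|x\|^2-\|x'\|^2)^{1/2}$. Its last step has length at most $t$, and the earlier steps use a proper subfamily. Hence its length is at most $K_0t$ for a constant $K_0$. A segment that uses all the projections meets every range, so $\|x\|\le K_1K_0t$. Combined with $t^2\le2\|x\|(\|x\|-\|x'\|)$, this gives $t\le2K_1K_0(\|x\|-\|x'\|)$. These bounds telescope, and $K=2K_1K_0^2+K_0$ works.
\end{proof}

In particular, the infinite path from $v$ that cycles through the indices outside $S$ converges. Its limit lies in $V_S$ and its steps are orthogonal to $V_S$, so the limit is $P_Sv$.

\begin{lemma}\label{star}
Let $H$ be any norm satisfying \eqref{A1}. Let $w\in V$ be orthogonal to $V_S$, with $\|Q_iw\|\le1$ for all $i\notin S$. Then $H(v)\ge H(P_Sv)+\ip wv$ for all $v\in V$.
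\end{lemma}
\begin{proof}
Let $\ell$ be the length of the cyclic path just described. Iterating \eqref{A1} gives $H(v)\ge H(P_Sv)+\ell$. Also, $\ip wv=\ip w{v-P_Sv}=\sum_t\ip{Q_{i_t}w}{Q_{i_t}v^{t-1}}\le\ell$.
\end{proof}

\begin{lemma}\label{walk}
For a walk-summable design, $\bar H(v)=\sum_ia_i\|Q_iv\|$ satisfies \eqref{A1}, and
\begin{equation}\label{frame}
a^{-1}\|v\|^2\le\sum_i\|Q_iv\|^2\le(2-a^{-1})\|v\|^2 .
\end{equation}
Moreover, $H(v)\le\bar H(v)\le\sqrt{(2a^2-a)r}\,\|v\|$ for $r$-sparse $v$.
\end{lemma}
\begin{proof}
For $i\ne j$ we have $\|Q_iD_jv\|\le\|Q_iv\|+\Gamma_{ij}\|Q_jv\|$, while $Q_jD_jv=0$. Since $a_j-\sum_i\Gamma_{ij}a_i=1$, the norm $\bar H$ satisfies \eqref{A1}. Iterating this along a path gives $H\le\bar H$.

The relations $\sum_j\Gamma_{ij}a_j=a_i-1\le(1-a^{-1})a_i$ show that the symmetric nonnegative matrix $\Gamma$ has norm at most $1-a^{-1}$. Let $U_i$ be an orthonormal basis of the range of $Q_i$. On $V$, the operator $\sum_iQ_i$ has the same eigenvalues as the block matrix $(U_i\T U_j)$. This matrix differs from the identity by at most $\|\Gamma\|$ in norm, which proves \eqref{frame}. The last bound follows from the Cauchy--Schwarz inequality.
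\end{proof}

\begin{lemma}\label{chain}
Let $E_t=P_{[t]}-P_{[t-1]}$, and let $s_{jt}$ be the minimum of $\|E_tu\|$ over unit vectors $u$ in the range of $Q_j$. Define $c_m,\dots,c_1$ by $c_j=1+\sum_{t>j}s_{jt}c_t$. Then $H(v)\ge\sum_tc_t\|E_tv\|$, and hence $L_k^2\ge\sum_{t\le k}c_t^2\ge k$.
\end{lemma}
\begin{proof}
We show by downward induction on $j$ that $H(v)\ge H(P_{[j]}v)+\sum_{t>j}c_t\|E_tv\|$ for all $v$. The case $j=m$ is trivial. Assume the claim for $j$, and let $v\in V_{[j]}$. Put $w=Q_jv$ and $v'=P_{[j]}D_jv=v-P_{[j]}w$. For $t>j$ we have $E_tD_jv=-E_tw$. So \eqref{A1} and the claim for $D_jv$ give
\[
H(v)\ge H(v')+c_j\|w\|\ge H(v')+c_j\|v-v'\|.
\]
Repeating the step $v\mapsto v'$ gives alternating projections, which converge to $P_{[j-1]}v$. Thus $H(v)\ge H(P_{[j-1]}v)+c_j\|E_jv\|$ on $V_{[j]}$, and the claim for $j-1$ follows. To bound $L_k$, take $v\in V_{[k]}$ with $\|E_tv\|=c_t$ for $t\le k$.
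\end{proof}

\section{Estimation error}\label{appB}

For a norm $J$ on $V$ and a point $\mu\in V$, put
\[
f(\Delta)=J(\mu+\Delta)-J(\mu),\qquad d(g)=\sup_{\Delta\ne0}\frac{\big(\ip g\Delta-f(\Delta)\big)_+}{\|\Delta\|}.
\]
The function $d$ is convex and $1$-Lipschitz. It is the distance from $g$ to $\partial J(\mu)$, whose role in error bounds is well known \cite{OTH}. Below, $g$ is a standard Gaussian vector in $V$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}d(g)\le1$, so by Chebyshev's inequality
\begin{equation}\label{conc}
\P(d(g)\le t)\ge\tfrac14\quad\Longrightarrow\quad\big(\E\,d(g)^2\big)^{1/2}\le t+3 .
\end{equation}

We need two facts about the sequence \eqref{lambda}:
\begin{equation}\label{quant}
\lambda_r\le\sqrt l+\sqrt{2\log(m/r)}+\sqrt2+\sqrt{2\log(2/q)},\qquad\lambda_i-\lambda_j\le4\log(j/i)\quad(i\le j\le m).
\end{equation}
The first follows from $\lambda_r\le\sqrt l+\sqrt{2\log(1/\alpha_r)}$ and $\log(1+x)\le\sqrt x$. For the second, Gaussian isoperimetry gives $\lambda_i-\lambda_j\le\Phi^{-1}(1-\alpha_i)-\Phi^{-1}(1-\alpha_j)$. The normal hazard rate is at least $\sqrt{2/\pi}$ on $[0,\infty)$, so this difference is at most $\sqrt{\pi/2}\log(\alpha_j/\alpha_i)$. Finally, $\log(\alpha_j/\alpha_i)\le3\log(j/i)$.

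\begin{lemma}\label{dist}
For the sorted elimination norm and $k$-sparse $\mu$, we have $\E\,d(g)^2\le d_k^2$.
\end{lemma}
\begin{proof}
Fix $S\supset\supp\mu$ with $|S|=k$. List the other groups as $i_1,\dots,i_{m-k}$ in decreasing order of $T_{(j)}=\|Q_{i_j}g\|$. With $g_i\in V_i$ denoting the components of $g$, put
\[
\zeta_j=\frac{g_{i_j}}{\max\{T_{(j)},\lambda_{k+j}\}},\qquad x=\sum_j\lambda_{k+j}\zeta_j,\qquad\xi=\sum_j(g_{i_j}-\lambda_{k+j}\zeta_j).
\]
Then $g-x-\xi\in V_S$, $\|Q_{i_j}\zeta_j\|\le1$ and $\|Q_{i_j}\xi\|=(T_{(j)}-\lambda_{k+j})_+$.

For $r\ge k$ let $S_r=S\cup\{i_1,\dots,i_{r-k}\}$ and $w_r=(\mathbf I-P_S)\sum_{j\le r-k}\zeta_j$. The vector $w_r$ lies in $V_{S_r}$ and satisfies the assumptions of Lemma~\ref{star}, because $Q_iP_S=0$ for $i\notin S$. By \eqref{A2} and that lemma,
\[
N_r(\mu+\Delta)\ge H\big(P_{S_r}(\mu+\Delta)\big)\ge H(\mu+P_S\Delta)+\ip{w_r}\Delta\ge N_r(\mu)-L_k\|\Delta\|+\ip{w_r}\Delta .
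\]
For $r<k$ we use $N_r(\mu+\Delta)\ge N_r(\mu)-L_r\|\Delta\|$. Since $\sum_{r\ge k}\delta_rw_r=(\mathbf I-P_S)x$, summing with the weights $\delta_r$ gives
\[
f(\Delta)\ge\ip{(\mathbf I-P_S)x}\Delta-K\|\Delta\|,\qquad K=\sum_{r<k}\delta_rL_r+\lambda_kL_k .
\]
As $g-(\mathbf I-P_S)x=P_Sg+(\mathbf I-P_S)\xi$, we conclude that
\begin{equation}\label{three}
d(g)\le K+\|P_Sg\|+\|\xi\|.
\end{equation}
By Lemma~\ref{shape} and Markov's inequality, with probability at least $1/4$ we have both $\|P_Sg\|\le2\sqrt{kl}$ and $T_{(j)}\le\lambda_j$ for all $j$. We work on this event. There $\|Q_{i_j}\xi\|\le\lambda_j-\lambda_{k+j}$.

\emph{Arbitrary design.} Clearly $K\le\lambda_1L_k$. The numbers $\|Q_i\xi\|$ are at most $\lambda_1$, and their sum is at most $k\lambda_1$. Hence $\xi/\lambda_1$ is a convex combination of $k$-sparse vectors $w$ with $\max_i\|Q_iw\|\le1$. For each of them, Lemma~\ref{star} with $S=\emptyset$ gives $\|w\|^2\le H(w)\le L_k\|w\|$. Therefore $\|\xi\|\le\lambda_1L_k$. Now \eqref{dk1} follows from \eqref{conc}, \eqref{quant}, \eqref{three} and $L_k\ge\sqrt k$.

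\emph{Walk-summable design.} Put $a'=\sqrt{2a^2-a}\ge\sqrt a$. Lemma~\ref{walk} and \eqref{quant} give
\[
K\le a'\sum_{r\le k}\lambda_r(\sqrt r-\sqrt{r-1})\le a'\Big(\lambda_k\sqrt k+4\int_0^k\log(k/t)\,d\sqrt t\Big)=a'\sqrt k\,(\lambda_k+8).
\]
By \eqref{frame}, $\|\xi\|^2\le16a\sum_{j\ge1}\log^2(1+k/j)\le Cak$. Now \eqref{dk2} follows from \eqref{conc}, \eqref{quant} and \eqref{three}.
\end{proof}

\begin{lemma}\label{gauss}
In setting (G), let $J$ be any norm, $\varepsilon\in(0,1]$, $x>0$ and $\bar d\ge\max\{1,\E\,d(g)+x\}$. Suppose that $\eta=\bar d/(\varepsilon\sqrt n)<1/8$. With probability at least $1-2e^{-x^2/2}$, every solution of \eqref{estG} satisfies
\[
\|\hm-\mu\|\le\frac{1+\varepsilon}{1-8\eta}\,\bar d\,\frac{\|z\|}{\sqrt n}.
\]
\end{lemma}
\begin{proof}
The vector $g=\sqrt n\,G\T z/\|z\|$ is standard Gaussian. By concentration, $d(g)\le\bar d$ with probability at least $1-e^{-x^2/2}$. By Jensen's inequality, $d(0)\le\bar d$.

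Let $\psi(\theta)=\inf_{t>0}f(t\theta)/t$. Gordon's comparison inequality \cite{Gordon}, with a standard Gaussian vector $g'\in\R^n$, gives
\[
\E\min_{\|\theta\|=1}\big\{\sqrt n\,\|G\theta\|+\psi(\theta)\big\}\ge\E\|g'\|-\E\max_{\|\theta\|=1}\big\{\ip g\theta-\psi(\theta)\big\}\ge\sqrt{n-1}-\E\,d(g).
\]
The minimum is a $1$-Lipschitz function of $\sqrt n\,G$. So with probability at least $1-e^{-x^2/2}$,
\begin{equation}\label{gordon}
\sqrt n\,\|G\Delta\|+f(\Delta)\ge(\sqrt{n-1}-\bar d)\|\Delta\|\qquad\text{for all }\Delta .
\end{equation}

On these two events let $\Delta=\hm-\mu$, $t=\|\Delta\|$, $s=\|G\Delta\|$, $f=f(\Delta)$ and $\hz=z-G\Delta$. Convexity gives $\sqrt n\,\|\hz\|\ge\sqrt n\,\|z\|-\ip g\Delta$. Comparing the objective at $\hm$ and at $\mu$, we get $(1+\varepsilon)f\le\ip g\Delta\le f+\bar dt$. Together with $d(0)\le\bar d$, this gives
\[
-\bar dt\le f\le\bar dt/\varepsilon .
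\]
By \eqref{gordon}, it follows that $s\ge(1-3\eta)t$.

Optimality of $\hm$ in the direction of $\mu$ gives $\sqrt n\,\ip\hz{G\Delta}\ge(1+\varepsilon)\|\hz\|f$; this is trivial if $\hz=0$. The left side equals $\|z\|\ip g\Delta-\sqrt n\,s^2$. Hence
\[
\sqrt n\,s^2\le\|z\|(\bar dt-\varepsilon f)+(1+\varepsilon)(\|z\|-\|\hz\|)f\le(1+\varepsilon)\|z\|\bar dt+2s\bar dt/\varepsilon .
\]
Thus $(1+\varepsilon)\bar dt\|z\|/\sqrt n\ge s(s-2\eta t)\ge(1-8\eta)t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{risk}]
In setting (F) we have $y-\hm\in\sigma\,\partial J(\hm)$. For $\Delta=\hm-\mu$ this gives $\|\Delta\|^2\le\ip z\Delta-\sigma f(\Delta)\le\sigma d(z/\sigma)\|\Delta\|$, and Lemma~\ref{dist} proves (i). Lemmas~\ref{dist} and~\ref{gauss} prove (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Apply \eqref{frame} to $v$ and to each $v_i$, and use $Q_iv=Q_iv_i$. This gives
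\[
a^{-1}\|v\|^2\le\sum_i\|v_i\|^2\le(2a-1)\|v\|^2 .
\]
In particular, the second loss is at most $2a-1$ times the first, and Theorem~\ref{risk} gives the upper bounds.

For the lower bound, fix unit vectors $x_i\in V_i$ and consider $\mu=\sum_i\theta_ix_i$ with $\theta_i\ge0$. The Gram matrix of the $x_i$ is at most $a\mathbf I$. So a sufficient statistic is normal with mean $\theta$ and covariance at least $\sigma^2\mathbf I/a$, and it can be simulated from an observation $\mathcal N(\theta,\sigma^2\mathbf I/a)$. In the latter model the minimax risk over nonnegative $k$-sparse $\theta$ is $(1+o(1))2(\sigma^2/a)k\log(m/k)$ \cite{DJHS,Johnstone}. This bounds the minimax risk for the second loss from below, and hence also for the first, up to the factor $2a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Problem \eqref{estS} is of the form \eqref{estG} for the design $[Z\ W]$, with true coefficients $(\beta,\beta)$ and $v=(\sqrt\tau\,b,(\Sigma-\tau\mathbf I)^{1/2}b')$. The subspace of the $i$th group of $Z$ is orthogonal to those of all other groups of $Z$ and $W$. For this group, $D_i$ simply sets $b_{I_i}$ to zero. So \eqref{elim} holds for it, with the number of nonzero groups of $b$ in place of $|\supp v|$. If $\beta_{I_i}=0$, then $Z_{I_i}$ is independent of $y$ and the remaining columns jointly. The proof of Theorem~\ref{fdr} therefore applies to the $m$ groups of $Z$ and gives $gFDR\le qm_0/m$.

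For the error bound we use an inequality in the style of \cite{BLT}. Let $n_r(b)$ be the sum of the $r$ largest entries of $\gr b$. For all $u\in\R^p$,
\[
n_r(u)+n_r(\beta)-n_r(\beta+u)\le2n_{\min\{r,k\}}(u).
\]
For $r\le k$ this is the triangle inequality. For $r>k$, take $k$ groups containing the relevant ones, together with the $r-k$ largest groups of $u$ outside them. This choice gives $n_r(\beta+u)\ge n_r(\beta)-n_k(u)+n_r(u)-n_k(u)$. Summing with the weights $\delta_r$ and putting $\Lambda^2=\sum_{r\le k}\lambda_r^2$, we obtain
\begin{equation}\label{blt}
J_\lambda(\gr u)+J_\lambda(\gr\beta)-J_\lambda(\gr{\beta+u})\le2\Lambda\|u\|.
\end{equation}

Write the standard Gaussian vector in $\R^{2p}$ as $g=(g^1,g^2)$. The group norms of $g^1$ and of $(\Sigma-\tau\mathbf I)^{1/2}g^2$ are stochastically dominated by $\chi_l$. By Lemma~\ref{shape} and independence, with probability at least $1/4$ the inner product of each of these two vectors with any $u$ is at most $J_\lambda(\gr u)$. On this event, \eqref{blt} and $\Sigma-\tau\mathbf I\succeq\tau\mathbf I$ give $d(g)\le4\Lambda/\sqrt\tau$. By \eqref{quant}, $\Lambda^2\le Cs_k$, so \eqref{conc} yields $\E\,d(g)\le C\sqrt{s_k/\kappa}$.

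Apply Lemma~\ref{gauss} with $x^2=2k\log(em/k)$ and $\bar d=C\sqrt{s_k/\kappa}$, enlarging $C$ if needed. If $c$ is small enough, then $\eta\le1/16$, and $\sqrt\tau\,\|\widehat b-\beta\|\le\|\hm-\mu\|\le4\bar d\|z\|/\sqrt n$.
\end{proof}

\section{Lower bounds for convex penalties}\label{appC}

By rescaling we may assume that $\sigma=1$. For a convex estimator, let $M(y)$ be the minimal value of the objective and $\hz(y)=y-X\hb(y)$ the residual. The function $M$ is finite and convex, and $M(y')\le M(y)+\ip{\hz(y)}{y'-y}+\frac12\|y'-y\|^2$. Hence $\nabla M=\hz$, and this gradient is $1$-Lipschitz. The function
\[
M_\infty(v)=\lim_{t\to\infty}M(tv)/t\in(-\infty,\infty]
\]
is convex and positively homogeneous.

\begin{lemma}\label{bias}
For all $y$ and $v$, $\ip{\hz(y)}v\le M_\infty(v)$. If $v=Xb$ and $b$ has at most $k$ relevant groups, then $M_\infty(v)\le B_k\|v\|$.
\end{lemma}
\begin{proof}
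The first claim follows from $M(tv)\ge M(y)+\ip{\hz(y)}{tv-y}$. For the second, $\E\hz(sv+z)$ is minus the bias at $sb$. Jensen's inequality gives
\[
M(tv)\le\E M(tv+z)=\E M(z)+\int_0^t\ip{\E\hz(sv+z)}v\,ds\le\E M(z)+tB_k\|v\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The fit depends only on the projection of $y$ onto $V$, so we work in $V$. We may assume that $B_k<\infty$. Every vector is a sum of one-sparse vectors, so by Lemma~\ref{bias} the function $M_\infty$ is finite, and hence continuous, on $V$. By the same lemma, $M$ is Lipschitz.

Fix $i$, a vector $v$ with $\supp v=[m]\setminus\{i\}$, a nonzero $w$ in the range of $Q_i$, and a number $z'<z_q$. For $\mu=tv$ with $t>0$ we have $m_0=1$. Since $R\le m$,
\[
\P(i\text{ is selected})\le m\cdot gFDR\le q .
\]
Choose $K$, independent of $t$, such that $\P(\ip zw\ge z'\|w\|,\ \|z\|\le K)>q$. For each $t$ there is then a noise vector $z_t$ in this event for which group $i$ is not selected at $y_t=tv+z_t$. Both $v$ and the fit at $y_t$ are orthogonal to $w$, so
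\[
\ip{\hz(y_t)}w=\ip{z_t}w\ge z'\|w\|.
\]
Convexity gives $\ip{\hz(y_t)}v\ge(M(tv+z_t)-M(z_t))/t$. The right side tends to $M_\infty(v)$, because $M$ is Lipschitz and $\|z_t\|\le K$. Adding the two bounds, using Lemma~\ref{bias} and letting $z'\uparrow z_q$, we get $M_\infty(v+w)\ge M_\infty(v)+z_q\|w\|$. By continuity this holds for all $v\in V_{[m]\setminus\{i\}}$. In other words,
\[
M_\infty(v)\ge M_\infty(D_iv)+z_q\|Q_iv\|\qquad\text{for all }v\in V\text{ and all }i .
\]
Extend any path from $v$ cyclically so that it converges to $0$, and iterate this inequality along it. We obtain $M_\infty\ge z_qH$. Lemma~\ref{bias} now gives $B_k\ge z_qL_k$. The last claim of the theorem follows from Theorem~\ref{risk}(i) with \eqref{dk1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{banded}]
The bound on the singular values follows from $\|X-\mathbf I\|\le0.8$. In Lemma~\ref{chain}, $E_t$ is the projection onto $e_t$. The range of $Q_j$ is spanned by the $j$th row of $X^{-1}$, which is $\sum_{t\ge j}0.8^{t-j}e_t$ and has norm at most $1/0.6$. Thus $s_{jt}\ge0.6\cdot0.8^{t-j}$. Since $0.48+0.384+0.3072>1.17$, we have $c_j\ge1.17\min\{c_{j+1},c_{j+2},c_{j+3}\}$ for $j\le m-3$. Hence $L_1\ge c_1\ge1.17^{\lfloor(m-1)/3\rfloor}$, and Theorem~\ref{lower} applies.
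\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower2}]
Fix $j$, and put $t=\sqrt{2\log(40p)}$ and $\pi=s/(20p)$. Let $\epsilon_i\in\{-1,1\}$ satisfy $\epsilon_iX_i\T X_j=|X_i\T X_j|$. Draw $\beta_i=\epsilon_i\omega_i/t$, where the $\omega_i$ are independent Bernoulli$(\pi)$ variables. Let $\psi_i=\mathbf 1\{\hb_i\ne0\}/\max\{R,1\}$, so that $\sum_i\psi_i=\mathbf 1\{R>0\}$.

By Markov's inequality, $\beta$ has more than $s$ nonzero entries with probability at most $1/20$. Therefore
\[
\E\sum_i(1-\omega_i)\psi_i\le q+\tfrac1{20}.
\]
Given the other coordinates of $\beta$, the likelihood ratio of $\omega_i=1$ against $\omega_i=0$ is $\exp(\epsilon_iX_i\T z/t+1/(2t^2))$, where $z$ is the noise under $\omega_i=1$. It is less than $3$ when $|X_i\T z|\le t$. It follows that
\[
\E\big[\omega_i\psi_i\mathbf 1\{|X_i\T z|\le t\}\big]\le\frac{3\pi}{1-\pi}\,\E\big[(1-\omega_i)\psi_i\big].
\]
Also $\P(\max_i|X_i\T z|>t)\le1/20$. Summing over $i$ gives $\E\sum_i\omega_i\psi_i\le3/19+1/20$. As $q<1/2$, we conclude that $\P(\hb=0)>0.24$.

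The variable $\ip y{X_j}$ has mean $\nu=(\pi/t)\sum_i|X_i\T X_j|$ and variance at most $\nu+1$. By Chebyshev's inequality, it is at least $\nu-3\sqrt{\nu+1}\ge\nu/2-5$ with probability at least $8/9$. So there is a response $y$ with $\hb(y)=0$ and $\ip y{X_j}\ge\nu/2-5$. For this response $\hz(y)=y$, and Lemma~\ref{bias} gives $B_1\ge M_\infty(X_j)\ge\nu/2-5$.
\end{proof}

\end{document}
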